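\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Simpler Proofs for Matching and Shortest Paths\\ with Learned Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Silwal, Vakilian and Zhang (ICML, 2022) showed that predicted dual solutions speed up two classic graph problems. We give short, self-contained proofs of both of their main theorems, each in a stronger form:
\begin{enumerate}[(i)]
\item For minimum-weight bipartite matching, we derive their bound from one invariant, without flow theory or strong duality. We also extend it to infeasible predictions.
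\item For shortest paths with negative lengths, we replace their layered rounding scheme by plain edge relaxation, and its analysis by a one-line induction. The factor $\|\hat y-y^*\|_1\cdot\|\hat y-y^*\|_\infty$ in their runtime drops to $\|\hat y-y^*\|_\infty$.
\end{enumerate}
Their shortest-path theorem also invokes Goldberg's scaling algorithm. We include a short proof of that result as well.
\end{abstract}

\section{Introduction}

A \emph{learning-augmented algorithm} receives a prediction along with its input, typically learned from earlier instances. It must be correct whatever the prediction, and it should be fast when the prediction is good. For graph optimization, a natural object to predict is a dual solution, from which a classic algorithm can be warm-started.

Dinitz et al.~\cite{DIL+21} proved such a guarantee for minimum-weight bipartite matching. Chen, Silwal, Vakilian and Zhang~\cite{CSVZ22} then proved two main theorems: a better bound for matching, and a bound for shortest paths with negative edge lengths. The first is analyzed through minimum-cost flows. The second uses a rounding scheme that repeatedly contracts and layers the graph. These proofs raise two questions:
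\begin{enumerate}[(i)]
\item Does the matching bound need flow theory?
\item Does the shortest-path bound need a special rounding scheme?
\end{enumerate}

\subsection{Our Results}

The answer to both questions is no. We take them in turn.

\begin{quote}\emph{Does the matching bound need flow theory?}\end{quote}

\begin{theorem}[Informal; see Theorem~\ref{thm:matching} and Corollary~\ref{cor:infeasible}]
From any predicted dual $\hat y$, feasible or not, one can compute a minimum-weight perfect matching in time $O(m\sqrt n+(m+n\log n)\|\hat y-y^*\|_0)$, for every optimal dual $y^*$.
\end{theorem}

We keep the plan of~\cite{CSVZ22}, which is to match the tight edges and then augment, and we keep their count of the augmentations. Their three claims and seven lemmas reduce to the invariant of the Hungarian method and one identity. This part is a streamlining by classical means. The larger simplification concerns the second question, where both the algorithm and the argument change.

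\begin{quote}\emph{Does the shortest-path bound need a special rounding scheme?}\end{quote}

\begin{theorem}[Informal; see Theorem~\ref{thm:paths}]
Any predicted dual $\hat y$ for shortest paths can be made feasible in time $O(m\min\{\|\hat y-y^*\|_\infty,\ \sqrt n\log\|\hat y-y^*\|_\infty\})$, for every feasible dual $y^*$.
\end{theorem}

The second term comes from Goldberg's algorithm, here as in~\cite{CSVZ22}. Their contribution is the first term, which they obtain with an extra factor $\|\hat y-y^*\|_1$. For that term we simply relax violated edges. A relaxation never increases the $\ell_\infty$ distance to a feasible dual, so each label can fall at most $2\|\hat y-y^*\|_\infty$ times. This observation replaces their contractions, layers, three lemmas and averaging argument.

\subsection{Related Work}

\paragraph{Learning-augmented graph algorithms.}
The closest work is~\cite{CSVZ22}, and we know of no later proof of either of its two theorems. Sakaue and Oki~\cite{SO22,SO23} obtained warm-start bounds in terms of $\ell_\infty$ error by discrete convex analysis. Their matching bound, $O(m\sqrt n\|\hat y-y^*\|_\infty)$, is incomparable with the one above. To enforce general difference constraints,~\cite{SO22} runs Bellman--Ford in $O(mn)$ time. Chen, Yao and Yin~\cite{CYY26} give $\ell_\infty$ bounds for minimum-cost flow by $\varepsilon$-relaxation. Other kinds of predictions for shortest paths are studied in~\cite{LSV23,PS26}.

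\paragraph{Classic graph algorithms.}
The algorithms we use are old. Edge relaxation is due to Ford~\cite{For56}. Bounding its cost by the number of values an integer label can take is a textbook argument~\cite[Chapter~5]{AMO93}, also used for energy games~\cite{BCD+11,CHKN14}. Our point is that, after a warm start, the prediction error controls this number. The augmentation step for matching is that of Tomizawa~\cite{Tom71} and Edmonds and Karp~\cite{EK72}; see~\cite{KSD07} for the related task of repairing an assignment after its costs change. The argument in Appendix~\ref{sec:goldberg} is Goldberg's~\cite{Gol95}, written so that one formula covers its two cases.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and lists the subroutines we assume. Sections~\ref{sec:matching} and~\ref{sec:paths} give the theorems and algorithms for matching and for shortest paths. The complete proofs are in Appendices~\ref{sec:o3} and~\ref{sec:o4}, which are independent of each other.

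\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The graph $G=(V,E)$ has $n$ vertices, none isolated, and $m$ edges, so $n\le 2m$. Arithmetic operations take unit time. We write $\|x\|_0$ for the number of nonzero coordinates of $x$.

\paragraph{Matching Duals.}
Let $G$ be bipartite with sides $L,R$ and edge costs $c$, and assume that it has a perfect matching. For $y\in\mathbb R^V$, the \emph{slack} of an edge $ij$, with $i\in L$ and $j\in R$, is $c_y(i,j)=c_{ij}-y_i-y_j$. An edge is \emph{tight} if its slack is zero. The dual $y$ is \emph{feasible} if no slack is negative, and \emph{optimal} if it maximizes $\sum_v y_v$ among feasible duals. A perfect matching $M$ covers each vertex once, so for every $y$,
\begin{equation}\label{eq:cost}
c(M)=\sum_{v\in V}y_v+\sum_{ij\in M}c_y(i,j).
\end{equation}

\paragraph{Truncated Distances.}
Consider a directed graph with lengths $w\ge0$ and distances $d$. Given a cap $D$ and a nonempty set $S\subseteq V$ with labels $a_s\le D$, put
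\[
p_v=\min\Bigl\{D,\ \min_{s\in S}\bigl(a_s+d(s,v)\bigr)\Bigr\}.
\]
Then
\begin{equation}\label{eq:triangle}
p_v\le p_u+w(u,v)\qquad\text{for every edge }(u,v).
\end{equation}
This is immediate if $p_u=D$, and follows from the triangle inequality otherwise.

\paragraph{Subroutines.}
We assume three textbook algorithms, all of which are also used in~\cite{CSVZ22}.
\begin{itemize}
\item Dijkstra's algorithm computes distances, shortest paths, and the vector $p$ above in $O(m+n\log n)$ time~\cite{FT87}. For integer data, with one bucket per value, it computes $p$ in $O(m+D-\min_s a_s)$ time~\cite{Dia69}.
\item A maximum-cardinality bipartite matching can be found in $O(m\sqrt n)$ time~\cite{HK73}.
\item Strongly connected components can be found, in topological order, in $O(m)$ time~\cite{Tar72}. We need this only to reprove Goldberg's bound.
\end{itemize}

\section{Simpler Learning-Based Minimum-Weight Matching}\label{sec:matching}

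We begin with the theorem of~\cite[Section~3]{CSVZ22}. It is stated there for integer duals, a restriction we do not need.

\begin{theorem}[Matching from Predicted Duals]\label{thm:matching}
Let $\hat y$ be a feasible dual and $y^*$ any optimal dual. Given $\hat y$, Algorithm~\ref{alg:match} returns a minimum-weight perfect matching in time $O(m\sqrt n+(m+n\log n)\|\hat y-y^*\|_0)$.
\end{theorem}

For an infeasible prediction, the formal bound of~\cite{CSVZ22} measures the $\ell_0$ error after a rounding step whose guarantee is in $\ell_1$. A different rounding lets us use the error of the prediction itself.

\begin{corollary}\label{cor:infeasible}
The same runtime is achievable for every $\hat y\in\mathbb R^V$, feasible or not.
\end{corollary}

\begin{algorithm}[ht]
\caption{Warm-Started Hungarian Method}\label{alg:match}
\begin{algorithmic}[1]
\Procedure{Match}{$G,c,\hat y$}
\State $y\gets\hat y$;\quad $M\gets$ a maximum-cardinality matching of the tight edges\label{ln:init}
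\While{some $r\in L$ is unmatched}
\State Form arcs $i\to j$ of length $c_y(i,j)$ for $ij\in E$, and $j\to i$ of length $0$ for $ij\in M$
\State $P\gets$ a simple shortest path from $r$ to an unmatched vertex of $R$\Comment{Dijkstra}
\State $p_v\gets\min\{D,d(r,v)\}$ for all $v$, where $D$ is the length of $P$
\State $y_i\gets y_i-p_i$ for $i\in L$;\quad $y_j\gets y_j+p_j$ for $j\in R$;\quad $M\gets M\mathbin{\triangle}P$
\EndWhile
\State \Return $M$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The algorithm keeps $y$ feasible and $M$ tight. Applying~\eqref{eq:cost} to the final dual proves that the output is optimal, and applying it to $y^*$ bounds the number of iterations. No flow network, maximum-flow computation or negative-cycle criterion is involved. The proofs are in Appendix~\ref{sec:o3}.

\section{Simpler Learning-Based Shortest Paths}\label{sec:paths}

Now let $G$ be directed, with lengths $\ell:E\to\mathbb Z$ and no negative cycle.

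\begin{definition}[Feasible Duals]
The \emph{reduced length} of an edge $(u,v)$ under $y\in\mathbb Z^V$ is $\ell_y(u,v)=\ell(u,v)+y_u-y_v$. The edge is \emph{violated} if $\ell_y(u,v)<0$, and $y$ is \emph{feasible} if no edge is violated.
\end{definition}

Passing to reduced lengths adds $y_u-y_v$ to the length of every walk from $u$ to $v$. It therefore preserves shortest paths and the lengths of cycles. Once $y$ is feasible, Dijkstra's algorithm applies.

The theorem of~\cite[Section~4]{CSVZ22} says that a prediction $\hat y\in\mathbb Z^V$ can be made feasible in time
\begin{equation}\label{eq:old}
O\bigl(m\min\{\|\hat y-y^*\|_1\cdot\|\hat y-y^*\|_\infty,\ \sqrt n\log\|\hat y-y^*\|_\infty\}\bigr),
\end{equation}
where $y^*$ is a feasible dual nearest to $\hat y$ in $\ell_1$. We prove the following.

\begin{theorem}[Shortest Paths from Predicted Duals]\label{thm:paths}
Let $\hat y\in\mathbb Z^V$, let $y^*$ be any feasible dual, and put $\eta=\|\hat y-y^*\|_\infty$. Given only $G$, $\ell$ and $\hat y$, one can compute a feasible dual in time
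\[
O\bigl(m\min\{1+\eta,\ \sqrt n\log(2+\eta)\}\bigr).
\]
\end{theorem}

For $\eta\ge2$ this implies~\eqref{eq:old}. For $\eta\le1$, where the logarithm in~\eqref{eq:old} degenerates, it gives linear time. It also gives linear time when every coordinate is off by a constant, in which case~\eqref{eq:old} gives only $O(m\sqrt n)$.

\begin{algorithm}[ht]
\caption{Warm-Started Edge Relaxation}\label{alg:relax}
\begin{algorithmic}[1]
\Procedure{Relax}{$G,\ell,\hat y$}
\State $y\gets\hat y$;\quad $Q\gets$ a list of all vertices
\While{$Q$ is not empty}
\State Remove any vertex $u$ from $Q$
\For{each edge $(u,v)$}
\If{$y_v>y_u+\ell(u,v)$}
\State $y_v\gets y_u+\ell(u,v)$;\quad add $v$ to $Q$
\EndIf
\EndFor
\EndWhile
\State \Return $y$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:relax} achieves the first term. Lowering every coordinate of $y^*$ by $\eta$ gives a feasible dual that lies below $\hat y$, by at most $2\eta$ in each coordinate. Relaxation only moves labels down, and it cannot cross a feasible dual. The proof is in Appendix~\ref{sec:main}, and Appendix~\ref{sec:distances} derives the single-source and all-pairs bounds.

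\begin{remark}
The statement in~\cite{CSVZ22} names their layered algorithm, but its proof runs that algorithm alongside Goldberg's. We therefore read it as asserting that some algorithm achieves~\eqref{eq:old}. Dropping the layers also avoids a flaw. As printed, their algorithm selects the largest layer and lowers it together with all deeper layers. If that layer is $L_0$, then every label falls and no reduced length changes. This repeats forever on the two edges $(u,v)$ and $(u,v')$ with lengths $-1$ and $0$, starting from $\hat y=0$.
\end{remark}

\begin{thebibliography}{CHKN14}
\small
\bibitem[AMO93]{AMO93} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.
\bibitem[BCD+11]{BCD+11} L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, and J.-F. Raskin. Faster algorithms for mean-payoff games. \emph{Formal Methods in System Design}, 38(2), 2011.
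\bibitem[CHKN14]{CHKN14} K.~Chatterjee, M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Polynomial-time algorithms for energy games with special weight structures. \emph{Algorithmica}, 2014. arXiv:1604.08234.
\bibitem[CSVZ22]{CSVZ22} J.~Y. Chen, S.~Silwal, A.~Vakilian, and F.~Zhang. Faster fundamental graph algorithms via learned predictions. In \emph{ICML}, 2022. We refer to the version arXiv:2204.12055.
\bibitem[CYY26]{CYY26} Z.~Chen, H.~Yao, and X.~Yin. Minimum-cost network flow with dual predictions. In \emph{AAAI}, 2026.
\bibitem[Dia69]{Dia69} R.~B. Dial. Algorithm 360: Shortest-path forest with topological ordering. \emph{Commun. ACM}, 12(11), 1969.
\bibitem[DIL+21]{DIL+21} M.~Dinitz, S.~Im, T.~Lavastida, B.~Moseley, and S.~Vassilvitskii. Faster matchings via learned duals. In \emph{NeurIPS}, 2021.
\bibitem[EK72]{EK72} J.~Edmonds and R.~M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{J. ACM}, 19(2), 1972.
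\bibitem[For56]{For56} L.~R. Ford, Jr. Network flow theory. RAND Paper P-923, 1956.
\bibitem[FT87]{FT87} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{J. ACM}, 34(3), 1987.
\bibitem[Gol95]{Gol95} A.~V. Goldberg. Scaling algorithms for the shortest paths problem. \emph{SIAM J. Comput.}, 24(3), 1995.
\bibitem[HK73]{HK73} J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.}, 2(4), 1973.
\bibitem[KSD07]{KSD07} G.~A. Korsah, A.~Stentz, and M.~B. Dias. The dynamic Hungarian algorithm for the assignment problem with changing costs. Technical Report CMU-RI-TR-07-27, 2007.
\bibitem[LSV23]{LSV23} S.~Lattanzi, O.~Svensson, and S.~Vassilvitskii. Speeding up Bellman Ford via minimum violation permutations. In \emph{ICML}, 2023.
\bibitem[PS26]{PS26} A.~Polak and J.~Schmidt. Warm-starting all-pairs shortest paths with predictions. In \emph{ESA}, 2026. arXiv:2607.00857.
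\bibitem[SO22]{SO22} S.~Sakaue and T.~Oki. Discrete-convex-analysis-based framework for warm-starting algorithms with predictions. In \emph{NeurIPS}, 2022. arXiv:2205.09961.
\bibitem[SO23]{SO23} S.~Sakaue and T.~Oki. Rethinking warm-starts with predictions: Learning predictions close to sets of optimal solutions for faster L-/L$^\natural$-convex function minimization. In \emph{ICML}, 2023. arXiv:2302.00928.
\bibitem[Tar72]{Tar72} R.~E. Tarjan. Depth-first search and linear graph algorithms. \emph{SIAM J. Comput.}, 1(2), 1972.
\bibitem[Tom71]{Tom71} N.~Tomizawa. On some techniques useful for solution of transportation network problems. \emph{Networks}, 1(2), 1971.
\end{thebibliography}

\appendix

\section{Omitted Details from Section~\ref{sec:matching}}\label{sec:o3}

\subsection{Proof of Theorem~\ref{thm:matching}}

\paragraph{Correctness of Algorithm~\ref{alg:match}.}
We show that $y$ stays feasible and that the edges of $M$ stay tight. Both hold at the start. In an iteration, the path $P$ exists, because the symmetric difference of $M$ and a perfect matching contains an augmenting path from $r$. Since $P$ is simple and leaves $R$ only along edges of $M$, it is itself augmenting, so $|M|$ grows by one.

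The new slack of an edge $ij$ is $c_y(i,j)+p_i-p_j$, which is nonnegative by~\eqref{eq:triangle}. It is zero for $ij\in M$, since arcs of length $0$ in both directions force $p_i=p_j$. It is zero for an arc $i\to j$ of $P$, since $p=d(r,\cdot)$ along the shortest path $P$. This proves the invariant.

At the end, $M$ is perfect and tight. By~\eqref{eq:cost}, it costs $\sum_v y_v$ and no perfect matching costs less.

\paragraph{Runtime of Algorithm~\ref{alg:match}.}
Let $k=\|\hat y-y^*\|_0$. The final $M$ and $y$ satisfy $c(M)=\sum_v y_v\le\sum_v y^*_v$, so~\eqref{eq:cost} shows that $M$ is also tight under $y^*$. At most $k$ edges of $M$ touch a vertex where $\hat y$ and $y^*$ differ, and the others are tight under $\hat y$. Hence the matching in line~\ref{ln:init} is at most $k$ edges short of perfect; this is the counting step of~\cite{CSVZ22}. That line takes $O(m\sqrt n)$ time, and each of the at most $k$ iterations takes $O(m+n\log n)$ time.\qed

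\subsection{Proof of Corollary~\ref{cor:infeasible}}

We use the folklore $2$-approximation for vertex cover. Greedily choose a maximal matching $F$ among the edges of negative slack, and lower $\hat y$ at every endpoint of $F$ by $\max_{ij\in E}|c_{\hat y}(i,j)|$. This takes $O(m)$ time. The result $\hat y'$ is feasible, because every edge of negative slack touches $F$.

Call a coordinate \emph{wrong} if it differs from $y^*$, and suppose $\hat y$ has $k$ wrong coordinates. Since $y^*$ is feasible, every edge of $F$ already had a wrong endpoint. So $|F|\le k$, and each edge of $F$ creates at most one new wrong coordinate. Thus $\|\hat y'-y^*\|_0\le2k$, and we apply Theorem~\ref{thm:matching} to $\hat y'$.\qed

\section{Omitted Details from Section~\ref{sec:paths}}\label{sec:o4}

\subsection{Proof of Main Theorem: Theorem~\ref{thm:paths}}\label{sec:main}

\begin{lemma}\label{lem:relax}
In $O(m(1+\eta))$ time, Algorithm~\ref{alg:relax} returns a feasible $y$ with $\|y-y^*\|_\infty\le\eta$.
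\end{lemma}

\begin{proof}
Each label $y_v$ starts in the interval $[y^*_v-\eta,\ y^*_v+\eta]$ and only falls. It never leaves this interval, since by induction and the feasibility of $y^*$, any new value is
\[
y_u+\ell(u,v)\ \ge\ y^*_u-\eta+\ell(u,v)\ \ge\ y^*_v-\eta .
\]
Labels are integers, so each falls at most $2\eta$ times. Hence each vertex enters $Q$, and each edge is inspected, at most $2\eta+1$ times.

An edge is not violated just after it is inspected. It can become violated only when the label of its tail falls, which puts the tail back in $Q$. So $y$ is feasible when the loop ends.
\end{proof}

For the second term we use the same classical bound as~\cite{CSVZ22}. It is proved in Appendix~\ref{sec:goldberg}.

\begin{lemma}[Goldberg~\cite{Gol95}]\label{lem:goldberg}
Let $N\ge0$. For integer lengths that are at least $-N$ and have no negative cycle, a feasible dual can be found in $O(m\sqrt n\log(2+N))$ time.
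\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Every edge has $\ell_{\hat y}\ge\ell_{y^*}-2\eta\ge-2\eta$. So Lemma~\ref{lem:goldberg} finds a feasible dual $z$ for $\ell_{\hat y}$ in $O(m\sqrt n\log(2+\eta))$ time, and $\hat y+z$ is feasible for $\ell$. Alternate the steps of this computation with those of Algorithm~\ref{alg:relax}, and return the first answer.
\end{proof}

\subsection{Goldberg's Bound}\label{sec:goldberg}

This subsection makes no use of predictions; it proves the result that~\cite{CSVZ22} cites. Call a vertex \emph{bad} if an edge of negative length enters it.

\begin{lemma}\label{lem:round}
Let $w\ge-1$ be integer lengths with no negative cycle and with $b\ge1$ bad vertices. In $O(m)$ time one can find $p\in\mathbb Z^V$ such that $w_p\ge-1$ and at most $b-\sqrt b$ vertices are bad under $w_p$.
\end{lemma}

\begin{proof}
Let $a_v$ be the least length of a walk, possibly empty, that ends at $v$ and uses only nonpositive edges. Put $h=-\min_v a_v<n$. Bad vertices have $a$-values in $\{-1,\dots,-h\}$, so some set of at least $b/h$ bad vertices shares one value. For a second set, take a walk attaining $-h$. Its prefixes are optimal, so the heads of its $h$ negative edges are bad vertices with values $-1,\dots,-h$, in this order. Let $S$ be the larger of the two sets. Then $|S|\ge\sqrt b$, and
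\begin{equation}\label{eq:chain}
\text{if $s,t\in S$ and $a_s<a_t$, then some walk from $t$ to $s$ has length $a_s-a_t$.}
\end{equation}
(For the first set this is vacuous.)

Let $d$ denote distance under the lengths $\max\{w,0\}$, and put
\[
p_v=\min\Bigl\{0,\ \min_{s\in S}\bigl(a_s+d(s,v)\bigr)\Bigr\}.
\]
By~\eqref{eq:triangle}, $w_p\ge\min\{w,0\}$ on every edge. So $w_p\ge-1$ and no new vertex becomes bad.

Suppose that some $t\in S$ stays bad, say $w_p(u,t)<0$. Then $w(u,t)=-1$ and $p_u\le p_t\le a_t<0$. Hence some $s\in S$ has $0\le d(s,u)\le a_t-a_s$. If $a_s=a_t$, then $s$ reaches $u$ along nonpositive edges, and continuing to $t$ gives $a_t\le a_s-1$, a contradiction. If $a_s<a_t$, then by~\eqref{eq:chain} there is a closed walk through $t,s,u$ of length at most $(a_s-a_t)+(a_t-a_s)-1<0$, again a contradiction. So no vertex of $S$ stays bad.

For the runtime, contract the strongly connected components of the nonpositive edges. The contracted edges have length $0$, as there is no negative cycle. One pass in topological order then computes $a$, and tracing back gives the negative edges of a walk attaining $-h$. Dijkstra's algorithm with buckets computes $p$ in $O(m+h)=O(m)$ time.
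\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:goldberg}]
First suppose that all lengths are at least $-1$. Since $\sqrt{b-\sqrt b}\le\sqrt b-\frac12$, at most $2\sqrt n$ applications of Lemma~\ref{lem:round} remove all bad vertices. The sum of the vectors $p$ is a feasible dual, found in $O(m\sqrt n)$ time.

For general lengths $w$, let $w^{(i)}=\lceil w/2^i\rceil$. Rounding up creates no negative cycle. The zero vector is feasible for $w^{(q)}$, where $q=O(\log(2+N))$ is the least nonnegative integer with $w>-2^q$ on every edge. Also $w^{(i)}\ge2w^{(i+1)}-1$. So if $z$ is feasible for $w^{(i+1)}$, then the lengths $w^{(i)}$ reduced by $2z$ are at least $-1$, and the first case yields a feasible dual for $w^{(i)}$. After $q$ such steps we have one for $w^{(0)}=w$.
\end{proof}

\subsection{Single-Source and All-Pairs Shortest Paths}\label{sec:distances}

\begin{corollary}
Let $T$ be the runtime in Theorem~\ref{thm:paths}. Shortest paths can be computed from one source in $O(T+n\log n)$ time, and between all pairs in $O(T+mn+n^2\log n)$ time. If a source $s$ reaches every vertex and $y^*$ is its vector of distances, then $O(T)$ time suffices for that source.
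\end{corollary}

\begin{proof}
For the first two bounds, run Dijkstra's algorithm on the reduced lengths.

For the last, let $y$ be the output of Algorithm~\ref{alg:relax}. Since $y^*_s=0$, Lemma~\ref{lem:relax} shows that the reduced distance from $s$ to $v$ is $(y^*_v-y_v)+(y_s-y^*_s)\le2\eta$. Run Dijkstra's algorithm with buckets and caps $D=1,2,4,\dots$ until all distances are below the cap. Together with Algorithm~\ref{alg:relax}, this takes $O(m(1+\eta))$ time. Alternatively, Lemma~\ref{lem:goldberg} applied to $\ell_{\hat y}$ and followed by Dijkstra's algorithm takes $O(m\sqrt n\log(2+\eta))$ time, because $n\log n=O(m\sqrt n)$. Alternate the steps of the two computations.
\end{proof}

\end{document}
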